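\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Counting fusion categories and subfactors]{Effective Ocneanu rigidity for fusion categories and finite depth subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of subfactor planar algebras with a given finite principal graph is at most singly exponential in the size of the graph. We also show that the number of fusion categories generated by objects of small dimension is subexponential in the sum of the fusion coefficients.
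\end{abstract}

\maketitle

\section{Introduction}

Our main theorem is an explicit bound on the number of multi-fusion categories that have a generating object $X$ with prescribed fusion graphs. If every simple object occurs in $X^{\otimes n}$ for some $n \leq k$, the bound is
$$(2k+2)^{2p}, \qquad \text{where } p = \sum_{a \text{ simple}} \dim \End(X \otimes a \otimes X).$$
Neither a unitary nor a pivotal structure is assumed, and the remaining fusion rules need not be specified.

There are two applications. First, a finite graph with $v$ odd vertices and squared norm $\lambda$ is the principal graph of at most $(6\lambda v)^{14\lambda^2 v}$ subfactor planar algebras. Second, consider the fusion categories whose fusion coefficients add up to at most $N$ and which are generated by simple objects of Frobenius--Perron dimension at most $N^\alpha$. There are at most $\exp(O(N^{1/2+4\alpha}\log^5 N))$ of these, which is subexponential in $N$ for every $\alpha < 1/8$.

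That such numbers are finite is Ocneanu's rigidity theorem, proved without unitarity in \cite{ENO2005}. The problem list \cite{AIM2012} asks for an effective form of this theorem, and whether the number of unitary fusion categories is subexponential in $N$. Applying B\'ezout's inequality directly to the pentagon equations gives a bound exponential in the number of $6j$-symbols, and there are always at least $N$ of those. The closest earlier work is that of Hall and Nicoar\u a \cite{HllNcr2026}. They count the components of a set of commuting squares on which the isomorphism class is locally constant, and we follow the same general plan. For a principal graph $\Gamma$ they obtain the bound $(3D_\Gamma)^{25D_\Gamma}$, where $D_\Gamma$ is the number of loops of length $6\ell$ at the root and $\ell$ is the largest distance from the root to an odd vertex. This is doubly exponential in $\ell$. Our gain comes from counting Ocneanu's flat connections \cite{Ocn1988} instead. Their number of coordinates is $p$, and the depth affects only the degrees and the number of the equations.

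We do not settle the question of subexponentiality in full. It remains open for categories all of whose generators are large. For arbitrary fusion categories of Frobenius--Perron dimension at most $D$, what we prove is the bound $\exp(O(D^2\log^5 D))$. None of the constants has been optimised.

Section 2 sets up notation and records the two known results on which the count rests. Section 3 is linear algebra and shows that flatness is defined by equations of small degree. The main theorem is proved in Section 4, and the two applications occupy Sections 5 and 6.

\section{Multi-fusion categories}

We work over $\mathbb C$ and use \cite{EGNO2015} as a general reference. A multi-fusion category is a semisimple rigid linear monoidal category with finite-dimensional morphism spaces and finitely many simple objects. It is a fusion category if its unit is simple. An object $X$ is a \emph{generator} if every simple object is a summand of $X^{\otimes n}$ for some $n \geq 0$. Two pairs $(\C,X)$ and $(\C',X')$ are \emph{equivalent} if some linear monoidal equivalence $\C \to \C'$ takes $X$ to an object isomorphic to $X'$.

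By a \emph{shape} we mean a quadruple $\Sigma = (I,I_0,A,B)$, where $I$ is a finite set, $I_0 \subseteq I$, and $A$ and $B$ are commuting $I \times I$ matrices of non-negative integers. We require that for some $k \geq 0$ the following holds: for each $b \in I$ there are $i,j \in I_0$ and $m,n \leq k$ with $(A^m)_{bi} > 0$ and $(B^n)_{bj} > 0$. The least such $k$ is the \emph{depth} of $\Sigma$, and
$$p = \sum_{a,b \in I} \big((AB)_{ba}\big)^2$$
is its \emph{size}. A multi-fusion category $\C$ with generator $X$ \emph{has shape} $\Sigma$ if its simple objects can be labelled by $I$ in such a way that the unit is $\bigoplus_{i \in I_0} i$ and
$$A_{ba} = \dim\Hom(b, X \otimes a), \qquad B_{ba} = \dim\Hom(b, a \otimes X).$$
In that case $p = \sum_a \dim\End(X \otimes a \otimes X)$.

Consider a semisimple monoidal category with simple objects labelled by $I$ and fusion coefficients $N_{ab}^z$. After bases of the spaces $\Hom(z,a \otimes b)$ are chosen, its associator becomes a family of invertible matrices satisfying the pentagon equations. Let $\mathcal P$ be the variety of all such families for the given coefficients. The group $G = \prod GL(N_{ab}^z)$ acts on $\mathcal P$ by change of bases. Two monoidal categories that give points in the same orbit are monoidally equivalent, by an equivalence that preserves labels. We need Ocneanu rigidity in the following form.

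\begin{proposition}\label{rigid}
If $F \in \mathcal P$ comes from a multi-fusion category, then its $G$-orbit is Zariski open in $\mathcal P$.
\end{proposition}

\begin{proof}
By \cite[Theorem 2.27]{ENO2005}, the Davydov--Yetter cohomology of a multi-fusion category over $\mathbb C$ vanishes in positive degrees. The solutions of the pentagon equations linearised at $F$ are the $3$-cocycles for this cohomology, and the tangent vectors to the orbit are the $3$-coboundaries. So the orbit, which is smooth and locally closed, has the same tangent space at $F$ as $\mathcal P$. It therefore contains a neighbourhood of $F$, and by homogeneity it is open.
\end{proof}

The \emph{degree} of a closed subset of affine space is the sum of the degrees of all its irreducible components. In particular, it bounds the number of components. B\'ezout's inequality \cite[Theorem 1]{Hnt1983} states that $\deg(V \cap W) \leq \deg V \cdot \deg W$. We recall a standard consequence. What matters for us is that the number of equations plays no role in it.

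\begin{proposition}\label{bezout}
Let $V$ be a non-empty closed subset of affine space, and let $W \subseteq V$ be cut out by any family of polynomials of degree at most $d$, where $d \geq 1$. Then $\deg W \leq d^{\dim V} \deg V$.
\end{proposition}

\begin{proof}
Induce on $\dim V$. Since degree is subadditive under unions, we may take $V$ to be irreducible. If all the polynomials vanish on $V$, then $W = V$. Otherwise, intersect $V$ with the zero set of one that does not. The result contains $W$, and it is either empty or has smaller dimension and degree at most $d \deg V$.
\end{proof}

\section{Connections and flatness}

Fix a shape $\Sigma = (I,I_0,A,B)$ of depth $k$ and size $p$. The notions of this section are those of Ocneanu's theory of connections, with all unitarity conditions dropped. See \cite{Ocn1988,EvnKwh1998} for flatness and its reduction to finitely many conditions in the unitary case, and \cite{AsdHgr1999} for intertwiners. We give full proofs, since we need to keep track of degrees.

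Let $\V$ be the category of finite-dimensional $I$-graded vector spaces, with simple objects $\mathbb C_a$ for $a \in I$. Put $U = \bigoplus_{i \in I_0} \mathbb C_i$, and define functors $L,R : \V \to \V$ by
$$(LV)_b = \bigoplus_a \mathbb C^{A_{ba}} \otimes V_a, \qquad (RV)_b = \bigoplus_a \mathbb C^{B_{ba}} \otimes V_a.$$
By the definition of depth, each $\mathbb C_a$ is a summand of some $L^mU$ with $m \leq k$, and of some $R^nU$ with $n \leq k$. For a natural transformation $f$ and a functor $H$, we write $fH$ and $Hf$ for the transformations with components $f_{HV}$ and $H(f_V)$.

A \emph{connection} is a natural isomorphism $c : LR \to RL$. It amounts to an invertible matrix of order $(AB)_{ba}$ for each $a,b \in I$. We identify $c$ with the point $(c,c^{-1})$ of $\mathbb C^{2p}$. Connections then form a closed subset $\mathcal G$ of dimension $p$. It is defined by $p$ quadratic equations, so that $\deg \mathcal G \leq 2^p$.

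Given $c$, define $c_m : L^mR \to RL^m$ and $c_{m,n} : L^mR^n \to R^nL^m$ by letting $c_0$ and $c_{m,0}$ be identities and setting
$$c_{m+1} = (c_mL) \circ (L^mc), \qquad c_{m,n+1} = (Rc_{m,n}) \circ (c_mR^n).$$
The matrix entries of $c_{m,n}$ are polynomials of degree at most $mn$ in those of $c$, and the same holds for $c_{m,n}^{-1}$ and $c^{-1}$.

An \emph{intertwiner} is a natural transformation $f : L^m \to L^{m'}$ such that
\begin{equation}\label{int}
c_{m'} \circ (fR) = (Rf) \circ c_m.
\end{equation}
Linear combinations and composites of intertwiners are intertwiners. Since $c_{m+n} = (c_mL^n) \circ (L^mc_n)$, naturality shows that $fL^n$ and $L^nf$ are intertwiners whenever $f$ is.

For a morphism $g : L^mU \to L^{m'}U$ in $\V$ and $n \geq 0$, put
$$g^{(n)} = (c_{m',n})_U^{-1} \circ R^n(g) \circ (c_{m,n})_U \ : \ L^mR^nU \to L^{m'}R^nU.$$
Thus $g^{(0)} = g$ and
\begin{equation}\label{rec}
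(c_{m'})_{R^nU} \circ g^{(n+1)} = R(g^{(n)}) \circ (c_m)_{R^nU}.
\end{equation}
We say that $g$ \emph{lifts} if $g = f_U$ for some intertwiner $f$.

\begin{lemma}\label{lift}
A morphism $g : L^mU \to L^{m'}U$ lifts if and only if
\begin{equation}\label{flat}
g^{(n')} \circ L^m(h) = L^{m'}(h) \circ g^{(n)}
\end{equation}
for all $n,n' \leq k+1$ and all $h : R^nU \to R^{n'}U$. The lift is then unique. For fixed $g$ and $V$, its component at $V$ is given by polynomials in $(c,c^{-1})$.
\end{lemma}

\begin{proof}
For each object $V$ choose, independently of $c$, finitely many morphisms $s_j : V \to R^{n_j}U$ and $t_j : R^{n_j}U \to V$ with $n_j \leq k$ and $\sum_j t_js_j = \id_V$.

Suppose that $f$ is a lift of $g$. Comparing (\ref{int}) with (\ref{rec}) gives $f_{R^nU} = g^{(n)}$ for all $n$. Naturality of $f$ now yields (\ref{flat}), and also
\begin{equation}\label{formula}
f_V = \sum_j L^{m'}(t_j) \circ g^{(n_j)} \circ L^m(s_j).
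\end{equation}
This formula proves the last two assertions.

Conversely, assume (\ref{flat}) and define $f$ by (\ref{formula}). Let $\phi : V \to W$, and let $s_i', t_i', n_i'$ be the data chosen for $W$. Applying (\ref{flat}) with $h = s_i'\phi t_j$, we get
\begin{align*}
f_W \circ L^m(\phi) &= \sum_{i,j} L^{m'}(t_i') \circ g^{(n_i')} \circ L^m(s_i'\phi t_j) \circ L^m(s_j)\\
&= \sum_{i,j} L^{m'}(t_i's_i'\phi t_j) \circ g^{(n_j)} \circ L^m(s_j) \ = \ L^{m'}(\phi) \circ f_V.
\end{align*}
So $f$ is natural. For $V = R^nU$ with $n \leq k+1$, applying (\ref{flat}) with $h = t_j$ gives $f_V = g^{(n)}$. In particular $f_U = g$, and by (\ref{rec}) the two sides of (\ref{int}) agree at $R^nU$ for all $n \leq k$. Both sides are natural, and every simple object is a summand of one of these objects. Hence they agree everywhere.
\end{proof}

The connection $c$ is \emph{flat} if every $g : L^mU \to L^{m'}U$ lifts, for all $m,m' \geq 0$. Let $\Z \subseteq \mathcal G$ be the set of flat connections. To bound $m$ and $m'$, we factor the identity at level $k+1$ through lower levels and propagate this relation upwards. The planar algebra form of this step is used in \cite[Proposition 1]{KdyTpr2011} to obtain finite presentations.

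\begin{theorem}\label{components}
A connection is flat if and only if (\ref{flat}) holds for all $g$ and $h$ with $m,m',n,n' \leq k+1$. The set $\Z$ is Zariski closed and has at most $(2k+2)^{2p}$ irreducible components.
\end{theorem}

\begin{proof}
In view of Lemma \ref{lift}, the first assertion will follow if we assume that every $g$ with $m,m' \leq k+1$ lifts and deduce that $c$ is flat.

We claim that for every $m$ there is an expression $\id_{L^m} = \sum_j \alpha_j\beta_j$, with intertwiners $\beta_j : L^m \to L^{m_j}$ and $\alpha_j : L^{m_j} \to L^m$ and with all $m_j \leq k$. This is trivial for $m \leq k$. For $m = k+1$, write the identity of $L^{k+1}U$ as a sum of morphisms that factor through objects $L^{m_j}U$ with $m_j \leq k$. All the factors lift, and the required equation holds by uniqueness of lifts. For $m > k+1$, apply $L^{m-k-1}$ to this equation. This writes $\id_{L^m}$ as a sum of composites of intertwiners that pass through lower powers of $L$, and the claim follows by induction.

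Now let $g : L^mU \to L^{m'}U$ be arbitrary. Write $\id_{L^m} = \sum_j \alpha_j\beta_j$ and $\id_{L^{m'}} = \sum_i \alpha_i'\beta_i'$ as in the claim. Each $(\beta_i')_U \circ g \circ (\alpha_j)_U$ has a lift $f_{ij}$ by assumption, and $\sum_{i,j} \alpha_i'f_{ij}\beta_j$ is a lift of $g$. So $c$ is flat.

For fixed $g$ and $h$ with $m,m',n,n' \leq k+1$, the entries of both sides of (\ref{flat}) are polynomials in $(c,c^{-1})$ of degree at most $2(k+1)^2$. So $\Z$ is closed, and Proposition \ref{bezout} applied to $\mathcal G$ gives
$$\deg \Z \leq \big(2(k+1)^2\big)^p \, 2^p = (2k+2)^{2p}.$$
This bounds the number of components.
\end{proof}

\section{The main theorem}

We keep the shape $\Sigma$ fixed. A connection $c$ defines a strict monoidal category $\mathcal A_c$. Its objects are symbols $[m]$ for $m \geq 0$, and its morphisms $[m] \to [m']$ are the intertwiners $L^m \to L^{m'}$. The tensor product is given by $[m] \otimes [n] = [m+n]$ and
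$$f \otimes f' = (fL^{n'}) \circ (L^mf') \qquad \text{for } f : [m] \to [m'], \ f' : [n] \to [n'].$$
Let $\C_c$ be the completion of $\mathcal A_c$ under finite direct sums and images of idempotents, and let $X_c = [1]$.

Suppose that $c$ is flat. Then $[m] \mapsto L^mU$, $f \mapsto f_U$ is a fully faithful functor, and it extends to a linear equivalence $\C_c \to \V$. So $\C_c$ is a semisimple monoidal category with simple objects labelled by $I$. Its unit and the object $X_c$ correspond to $U$ and $LU$, whatever $c$ may be. We make no claim that $\C_c$ is always rigid.

\begin{proposition}\label{onto}
Let $\C$ be a multi-fusion category with generator $X$, of shape $\Sigma$. Then $(\C,X)$ is equivalent to $(\C_c,X_c)$ for some $c \in \Z$.
\end{proposition}

\begin{proof}
We may assume that $\C$ is strict. Put $L' = X \otimes -$ and $R' = - \otimes X$, so that $L'R' = R'L'$. Choose a linear equivalence $\Phi : \C \to \V$ that respects labels. Then $\Phi(\mathbf 1) \cong U$. A linear functor on a semisimple category is determined up to isomorphism by its values on simple objects, so we may also choose isomorphisms $L\Phi \cong \Phi L'$ and $R\Phi \cong \Phi R'$. There is a unique connection $c$ for which $c\Phi$ is the resulting composite
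$$LR\Phi \cong \Phi L'R' = \Phi R'L' \cong RL\Phi.$$

Under these identifications, an intertwiner $L^m \to L^{m'}$ is a natural family
$$f_Y : X^{\otimes m} \otimes Y \to X^{\otimes m'} \otimes Y \qquad (Y \in \C)$$
with $f_{Y \otimes X} = f_Y \otimes \id_X$, and evaluation at $U$ is evaluation at $\mathbf 1$. Any $g : X^{\otimes m} \to X^{\otimes m'}$ has the lift $f_Y = g \otimes \id_Y$, so $c$ is flat. Further, the lift of $g \otimes g'$ is the tensor product of the lifts of $g$ and $g'$. Hence $\mathcal A_c$ is monoidally equivalent to the full subcategory of $\C$ on the powers of $X$. Since $X$ is a generator, the completion of this subcategory is $\C$.
\end{proof}

\begin{proposition}\label{local}
Suppose that $c_0 \in \Z$ and that $\C_{c_0}$ is a multi-fusion category. Then $(\C_c,X_c)$ is equivalent to $(\C_{c_0},X_{c_0})$ for all $c$ in a Zariski neighbourhood of $c_0$ in $\Z$.
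\end{proposition}

\begin{proof}
For $c \in \Z$, identify the morphisms $[m] \to [m']$ with $\Hom(L^mU,L^{m'}U)$. These spaces and their composition do not depend on $c$. The tensor product of $g : L^mU \to L^{m'}U$ and $g' : L^nU \to L^{n'}U$ becomes
$$g \otimes_c g' = f_{L^{n'}U} \circ L^m(g'),$$
where $f$ is the lift of $g$. By Lemma \ref{lift}, this is a regular function of $c \in \Z$.

For each $a \in I$, fix $m_a$ and an idempotent $e_a \in \End(L^{m_a}U)$ with image isomorphic to $\mathbb C_a$. The pair $([m_a],e_a)$ represents the simple object $a$ in every $\C_c$. The space $\Hom_{\C_c}(z,a \otimes b)$ is the image of the idempotent operator
$$\pi_{ab}^z(c) : \phi \mapsto (e_a \otimes_c e_b) \circ \phi \circ e_z$$
on the fixed vector space $\Hom(L^{m_z}U,L^{m_a+m_b}U)$. The rank of this operator is its trace. This is a regular function of $c$ with finitely many values, and so it is locally constant. Choose a basis of the image of $\pi_{ab}^z(c_0)$ and apply $\pi_{ab}^z(c)$ to it. On a Zariski neighbourhood $O$ of $c_0$, the fusion coefficients are then constant, and we have bases of all the spaces $\Hom_{\C_c}(z,a \otimes b)$ that depend regularly on $c$.

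As $\phi$ and $\psi$ run over the appropriate basis vectors, the morphisms $(\phi \otimes_c e_z) \circ \psi$ form a basis of $\Hom_{\C_c}(w,a \otimes b \otimes z)$, and the morphisms $(e_a \otimes_c \phi) \circ \psi$ form another. Both consist of regular functions of $c$ with values in a fixed vector space. By Cramer's rule, the transition matrix is regular on $O$. These matrices make up the associator of $\C_c$, and so we have a morphism of varieties $O \to \mathcal P$.

By Proposition \ref{rigid}, the points of $O$ that map into the same orbit as $c_0$ form an open set. For each such $c$ there is a monoidal equivalence $\C_c \to \C_{c_0}$ that preserves labels. It takes $X_c$ to an object isomorphic to $X_{c_0}$, since both correspond to $LU$.
\end{proof}

\begin{theorem}\label{main}
Let $\Sigma$ be a shape of depth $k$ and size $p$. Up to equivalence, there are at most $(2k+2)^{2p}$ pairs $(\C,X)$ of shape $\Sigma$, where $\C$ is a multi-fusion category and $X$ is a generator.
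\end{theorem}

\begin{proof}
By Propositions \ref{onto} and \ref{local}, each equivalence class is represented by all the points of some non-empty open subset of $\Z$. The open sets of distinct classes are disjoint, so an irreducible component of $\Z$ meets at most one of them. Now appeal to Theorem \ref{components}.
\end{proof}

\begin{remark}
Applying an automorphism of $\mathbb C$ to the structure constants of $\C$ does not change the shape. So $(2k+2)^{2p}$ also bounds the number of inequivalent Galois conjugates of $\C$.
\end{remark}

\section{On principal graphs}

Let $P$ be a subfactor planar algebra of finite depth \cite{Jns1999}. Its projections form a pivotal multi-fusion category $\C = \bigoplus_{i,j \in \{0,1\}} \C_{ij}$, in which a single strand is an object $\iota \in \C_{01}$. The object $X = \iota \oplus \bar\iota$ is a self-dual generator. As a planar algebra, $P$ is recovered from the pivotal category $\C$ and the object $\iota$; see \cite{Ghs2011}. We first check that forgetting the pivotal and $*$-structures loses nothing. This is known, and the second half of the proof is the polar decomposition argument of \cite{Rtt2023}.

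\begin{lemma}\label{forget}
Let $P$ and $P'$ be subfactor planar algebras of finite depth. If there is a monoidal equivalence $\C \to \C'$ that takes $\iota$ to an object isomorphic to $\iota'$, then $P$ and $P'$ are $*$-isomorphic.
\end{lemma}

\begin{proof}
Transport the pivotal structure of $\C'$ to $\C$. The two pivotal structures differ by a monoidal automorphism of the identity functor. This consists of scalars $h_a$, one for each simple object, with $h_z = h_ah_b$ whenever $z$ occurs in $a \otimes b$. Each $h_a$ is a ratio of two dimensions of $a$ and is therefore positive. The values of $h$ on $\C_{00}$ form a finite set closed under multiplication, so they all equal $1$. It follows that $h$ is constant on $\C_{01}$. This constant is $1$, because $P$ and $P'$ have the same principal graph and hence the same modulus. Then $h = 1$ everywhere, and we obtain a planar algebra isomorphism $\phi : P \to P'$.

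Since $\phi$ preserves traces, its adjoint for the trace inner products is given by $\phi^\dagger(y) = \phi^{-1}(y^*)^*$. This is again a planar algebra isomorphism. So $\theta = \phi^\dagger\phi$ is an automorphism of $P$ that is positive definite on each box space. A tangle applied to eigenvectors of $\theta$ yields a vector in the eigenspace for the product of their eigenvalues. Hence $\theta^{-1/2}$ is also an automorphism. The isomorphism $\psi = \phi\theta^{-1/2}$ satisfies $\psi^\dagger = \psi^{-1}$, which says that it preserves $*$.
\end{proof}

\begin{theorem}\label{subfactor}
Let $\Gamma$ be a finite connected rooted bipartite graph, possibly with multiple edges. Suppose that it has $v \geq 1$ odd vertices, and let $\lambda = \|\Gamma\|^2$. Up to $*$-isomorphism, there are at most $(6\lambda v)^{14\lambda^2v}$ subfactor planar algebras with principal graph $\Gamma$.
\end{theorem}

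\begin{proof}
Put $n = 6\lambda v$ and note that $\lambda \geq 1$. Consider the shape of $(\C,X)$ for such a planar algebra. The matrix $B$ is the adjacency matrix of the disjoint union of $\Gamma$ and the dual principal graph $\Gamma'$, which also has $v$ odd vertices and squared norm $\lambda$. The set $I_0$ consists of the two roots. Finally, $A = JBJ$, where $J$ is the permutation of $I$ given by duality. In particular, $A$ and $B$ are symmetric and have norm $\sqrt\lambda$.

We first estimate the size. Let $Q_{ij}$ be the projection onto the span of the simple objects of $\C_{ij}$. Then $AQ_{ij} = Q_{1-i,j}A$ and $BQ_{ij} = Q_{i,1-j}B$. As $A$ and $B$ commute, the four numbers $\tr(Q_{ij}A^2B^2)$ are equal. Therefore
$$p = \tr(A^2B^2) = 4\tr(Q_{01}A^2B^2) \leq 4\lambda^2v.$$
A shortest path from a root visits each odd vertex at most once. So $k \leq 2v$, and $2k+2 \leq n$.

Next we count shapes. The number of edges of $\Gamma$ is at most $\tr(Q_{01}B^2) \leq \lambda v$, and similarly for $\Gamma'$. So each graph has at most $\lambda v$ even vertices, and $|I| \leq 4\lambda v$. Number the odd and the even vertices of $\Gamma'$, with the root as the first even vertex. The graph $\Gamma'$ is determined by a list of its edges, so there are at most $(\lambda v^2+1)^{\lambda v} \leq n^{2\lambda v}$ possibilities for it. There are at most $n^{4\lambda v}$ possibilities for $J$.

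The equivalences in Propositions \ref{onto} and \ref{local} preserve labels, and hence preserve the summand $\iota$ of $X$. So by Lemma \ref{forget} and the proof of Theorem \ref{main}, each shape accounts for at most $n^{8\lambda^2v}$ planar algebras. The total is at most $n^{6\lambda v + 8\lambda^2v} \leq n^{14\lambda^2v}$.
\end{proof}

\begin{remark}
Here is a comparison with the exponent $D_\Gamma$ of \cite{HllNcr2026}, for a graph $\Gamma$ that does occur as a principal graph. Every odd vertex $a$ is reached from the root by a walk of length $\ell$, so the dimensions $d_a \geq 1$ of the odd vertices add up to at most $\lambda^{\ell/2}$. If $w_a$ counts the walks of length $3\ell$ from the root to $a$, then $\sum_a w_ad_a = \lambda^{3\ell/2}$. The Cauchy--Schwarz inequality gives
$$D_\Gamma = \sum_a w_a^2 \geq \lambda^{2\ell} \geq v^4.$$
Thus at a fixed index greater than $1$, the exponent $D_\Gamma$ is always at least quartic in $v$, and it is exponential in $v$ when $\ell$ is proportional to $v$. The exponent in Theorem \ref{subfactor} is linear in $v$.
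\end{remark}

\section{On subexponential bounds}

From now on $\C$ is a fusion category, and categories are counted up to monoidal equivalence. We write $d_Y$ for the Frobenius--Perron dimension of an object $Y$, and
$$D(\C) = \sum_a d_a^2, \qquad N(\C) = \sum_{a,b,z} N_{ab}^z.$$
The matrices of left and right multiplication by $Y$ have operator norm $d_Y$. Indeed, the positive vector $(d_a)_a$ is an eigenvector with eigenvalue $d_Y$ for these matrices and for their transposes.

\begin{proposition}\label{rank}
Let $r,\delta \geq 1$. There are at most $(2r)^{7r\delta^4}$ fusion categories of rank at most $r$ that have a generator $X$ with $d_X \leq \delta$.
\end{proposition}

\begin{proof}
Number the simple objects, beginning with the unit. The sum of the entries of $A$ is at most the sum of their squares, which is at most $r\delta^2$. So for each value of the rank there are at most $(r^2+1)^{r\delta^2} \leq (2r)^{2r\delta^2}$ possibilities for $A$, and likewise for $B$. Also $p \leq r\|AB\|^2 \leq r\delta^4$ and $k \leq r-1$. By Theorem \ref{main}, the number of categories is at most $r\,(2r)^{4r\delta^2}(2r)^{2r\delta^4} \leq (2r)^{7r\delta^4}$.
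\end{proof}

We say that a set of simple objects \emph{generates} $\C$ if its direct sum is a generator. The next lemma is the familiar analogue of a fact about finite groups.

\begin{lemma}\label{few}
Any set of simple objects that generates $\C$ has a generating subset with at most $\log_2 D(\C)$ elements.
\end{lemma}

\begin{proof}
The summands of the powers of any object span a fusion subcategory, by \cite[Corollary 4.11.4]{EGNO2015}. Adding generators one at a time, we see that it suffices to show that $D(\C) \geq 2D(\C_0)$ for every proper fusion subcategory $\C_0$.

Let $x$ be a simple object outside $\C_0$, and write $x \cdot \sum_{a \in \C_0} d_a a = \sum_b u_b b$ in the real Grothendieck ring. Then $u_b = 0$ for $b \in \C_0$. Further, $\sum_b u_bd_b = d_xD(\C_0)$ and $\sum_b u_b^2 \leq d_x^2D(\C_0)$. By the Cauchy--Schwarz inequality,
$$d_x^2D(\C_0)^2 \leq d_x^2D(\C_0)\big(D(\C) - D(\C_0)\big),$$
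which is the desired estimate.
\end{proof}

\begin{theorem}\label{subexp}
Let $N \geq 2$ and $\alpha \geq 0$. The number of fusion categories $\C$ with $N(\C) \leq N$ that are generated by simple objects of Frobenius--Perron dimension at most $N^\alpha$ is at most
$$\big(2\sqrt N\big)^{112\,N^{1/2+4\alpha}(\log_2N)^4}.$$
For fixed $\alpha < 1/8$, this is $\exp(o(N))$.
\end{theorem}

\begin{proof}
Every product of two simple objects is non-zero, so the rank is at most $\sqrt N$. Also $d_a \leq \sum_{b,z} N_{ab}^z$, so that $D(\C) \leq N^2$. By Lemma \ref{few}, there is a generator of dimension at most $2N^\alpha\log_2N$. Apply Proposition \ref{rank}.
\end{proof}

Without any hypothesis on generators, we have the following.

\begin{corollary}\label{all}
For $D \geq 2$, the number of fusion categories with $D(\C) \leq D$ is at most $\exp(O(D^2\log^5D))$.
\end{corollary}

\begin{proof}
Put $t = \log_2D$. By Lemma \ref{few}, there is a generator $X$ that is a sum of at most $t$ simple objects, and so $d_X \leq t\sqrt D$. For simple $x$ and $a$, the vector of multiplicities of $x \otimes a$ has length at most $d_a$. Hence the matrix of left multiplication by $x$ has Hilbert--Schmidt norm at most $\sqrt D$, and the same holds on the right. So $A$ and $B$ have Hilbert--Schmidt norm at most $t\sqrt D$, and $p \leq d_X^2\,t^2D \leq t^4D^2$. The rank is at most $D$. Counting as in Proposition \ref{rank} gives at most $D\,(2D)^{4t^2D}(2D)^{2t^4D^2}$ categories.
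\end{proof}

\begin{remark}
Some restriction on the generators is unavoidable in deducing a subexponential bound from Theorem \ref{main}, because $p \geq d_X^4$ for every fusion category. To answer the question of \cite{AIM2012} completely, one would need to describe a category with no small generator by far fewer numbers than its connection contains.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AIM2012} \emph{Classifying fusion categories}, problem list of the workshop held at the American Institute of Mathematics, March 2012.

\bibitem{AsdHgr1999} M. Asaeda and U. Haagerup, \emph{Exotic subfactors of finite depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$}, Comm. Math. Phys. 202 (1999), 1--63.

\bibitem{EGNO2015} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{ENO2005} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005), 581--642.

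\bibitem{EvnKwh1998} D. E. Evans and Y. Kawahigashi, \emph{Quantum symmetries on operator algebras}, Oxford University Press, 1998.

\bibitem{Ghs2011} S. K. Ghosh, \emph{Planar algebras: a category theoretic point of view}, J. Algebra 339 (2011), 27--54.

\bibitem{HllNcr2026} S. Hall and R. Nicoar\u a, \emph{A finiteness result for commuting squares and quantitative Ocneanu rigidity}, arXiv:2611.29535.

\bibitem{Hnt1983} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.

\bibitem{Jns1999} V. F. R. Jones, \emph{Planar algebras, I}, arXiv:math/9909027.

\bibitem{KdyTpr2011} V. Kodiyalam and S. Tupurani, \emph{Universal skein theory for finite depth subfactor planar algebras}, arXiv:1003.4577.

\bibitem{Ocn1988} A. Ocneanu, \emph{Quantized groups, string algebras and Galois theory for algebras}, in: Operator algebras and applications, Vol. 2, London Math. Soc. Lecture Note Ser. 136, Cambridge University Press, 1988, 119--172.

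\bibitem{Rtt2023} D. Reutter, \emph{Uniqueness of unitary structure for unitarizable fusion categories}, Comm. Math. Phys. 397 (2023), 37--52.

\end{thebibliography}

\end{document}
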